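\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\def\p{\partial}
\def\e{\epsilon}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\sd{\mathsf d}
\def\sh{\mathsf h}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[AH initial data with rotating horizons]{Asymptotically hyperbolic initial data with rotating horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider maximal, axisymmetric, asymptotically hyperbolic initial data satisfying the dominant energy condition with $\Lambda=-3$. We prove that the energy, angular momentum and horizon area satisfy $E^2\ge J^2+cA^3$ with a universal constant $c>0$. We also prove the sharp area--angular momentum inequality for a negative cosmological constant. For spherical horizons in vacuum, this gives the conjectured Kerr--anti-de Sitter Penrose inequality up to a universal factor in $E-|J|$. In particular $E\ge |J|+c\sqrt{|J|}$. The exponents are optimal; the constant $c$ is not.
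\end{abstract}

\maketitle

\section{Introduction}

For asymptotically flat initial data with an axial symmetry, the relations between the energy $E$, the angular momentum $J$ and the area $A$ of a horizon are by now well understood. Dain \cite{D} proved $E\ge\sqrt{|J|}$ for maximal vacuum data, and Dain and Reiris \cite{DR} proved $A\ge 8\pi|J|$. The sharp Penrose inequality with angular momentum is obtained in the recent preprint \cite{O3}.

Much less is known for asymptotically hyperbolic (AH) data, which describe spacetimes with cosmological constant $\Lambda=-3$. Shi and Tam \cite{ST} showed that vacuum AH metrics on the ball can contain horizons, with mass close to any given positive number. This leads to the question of how much energy a horizon requires. Without rotation the expected answer is a Penrose inequality, see \cite{Wa,CK}. Neves \cite{N} found that the inverse mean curvature flow argument breaks down in this setting. A version with a non-sharp universal constant was proved by Allen, Bryden, Kazaras and Khuri \cite{ABKK}, and the sharp version
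\begin{equation}\label{penrose}
E\ge\tfrac12\sqrt L\,(1+L),\qquad L=\frac A{4\pi},
\end{equation}
is obtained in the preprints \cite{O1,O2}. With rotation, the basic known result is the BPS bound $E\ge|J|$, see \cite{GHW,CMT}. Comparison with the Kerr--anti-de Sitter black holes suggests the conjecture
\begin{equation}\label{conj}
E\ge\cM(A,J):=\Big(J^2+\frac{J^2}{L}+\frac{L(1+L)^2}{4}\Big)^{1/2}
\end{equation}
for axisymmetric vacuum data. We refer to Cha and Khuri \cite{CK} for this circle of conjectures, and for related inequalities which are conditional on solving coupled Jang systems.

A large black hole can have $|J|$ of order $L^2$. Then \eqref{penrose} is far weaker than $E\ge|J|$, and $\cM/|J|$ is close to $1$. So a bound of the form $E\ge c\cM$ would say nothing new. The content of \eqref{conj} lies in the difference $E-|J|$, and the problem we study is:

\smallskip
{\it To show that a horizon keeps the energy above $|J|$ by an amount comparable to that in the Kerr--anti-de Sitter family, however fast the data rotate.}
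\smallskip

We solve this problem for maximal axisymmetric data. The main result, Theorem \ref{main}, is that the dominant energy condition implies
\begin{equation}\label{mainineq}
E^2\ge J^2+cA^3
\end{equation}
with a universal $c>0$. The horizon may be disconnected or toroidal, and matter may carry angular momentum. We also prove, in Theorem \ref{area}, that stable axisymmetric spherical horizons satisfy
\begin{equation}\label{AJ}
|J|\le\tfrac12L\sqrt{(1+L)(1+3L)},
\end{equation}
with equality only for the extreme Kerr--anti-de Sitter horizon. For $\Lambda>0$ the corresponding inequality is due to Gabach Cl\'ement, Reiris and Simon \cite{GRS}. For $\Lambda<0$ it had been verified on the explicit stationary family, see \cite{He}.

If the horizon consists of spheres and matter carries no angular momentum, we deduce in Theorem \ref{gap} that
\begin{equation}\label{gapineq}
E-|J|\ge c\,\big(\cM(A,J)-|J|\big),\qquad E\ge|J|+c\sqrt{|J|}.
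\end{equation}
The second inequality is an anti-de Sitter counterpart of Dain's. All exponents are optimal. We do not obtain the sharp constant, so \eqref{conj} itself remains open. The inequality \eqref{penrose} is used only to cover the range $A<\pi$ in \eqref{gapineq}.

The main new tool is a superposition principle. On the orbit space the constraints take a form familiar from the stability of trapped surfaces \cite{GS}. In this form the length and the twist of the Killing field enter through a single vector field. By solving a linear equation we can shorten the Killing field while keeping this vector field fixed, somewhat as one adds a wave to a spacetime with a null Killing field \cite{GV}. The new data have energy at most $E-|J|$, so Witten's method \cite{Wi} controls their geometry in terms of $E-|J|$ alone. From the spinors and the solution of the linear equation we build an almost superharmonic function, whose level sets enclose the horizon and have small area in the original metric. The idea of bounding area by energy through level sets appears in \cite{DS,ABKK}.

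The paper is organized in four further sections. Section 2 contains the definitions, the model solutions and the proof of \eqref{AJ}. In Section 3 we remove the angular momentum. In Section 4 we solve a Dirac equation for the new data. The inequalities \eqref{mainineq} and \eqref{gapineq} are proved in Section 5.

\section{The Kerr--anti-de Sitter metric and its horizon}

We begin with the class of data. The asymptotics are those of \cite{Wa,ST}. Let $(t,\theta,\varphi)$ be spherical coordinates on $\R^3$, let $\eta=\p_\varphi$, and let $g_0$ be the unit metric on $\mathbb S^2$.

\begin{defi}\label{data}
Let $\mathcal O\subset\R^3$ be a nonempty, bounded, $\eta$-invariant open set with smooth boundary $\Sigma$, such that $M=\R^3\setminus\mathcal O$ is connected. Let $g$ be a metric and $k$ a symmetric two tensor on $M$, both smooth and $\eta$-invariant. We call $(M,g,k)$ {\rm admissible} if:
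\begin{enumerate}
\item[(i)] $\tr k=0$ and $R+6-|k|^2\ge2|\dv k|$, where $R$ is the scalar curvature.
\item[(ii)] The mean curvature of $\Sigma$, for the normal pointing into $M$, satisfies $H\le0$.
\item[(iii)] For large $t$ we have $|k|=O(e^{-3t})$ and
$$g=dt^2+\sinh^2t\,\Big(g_0+\frac{h}{3\sinh^3t}+O(e^{-4t})\Big).$$
Here $h$ and the remainder are tensors on $\mathbb S^2$, and the bound on the remainder holds with two derivatives in $t$ and along $\mathbb S^2$.
\end{enumerate}
\end{defi}

Condition (i) says that the data are maximal and obey the dominant energy condition. By (iii) we have $R+6=O(e^{-4t})$, so $|\dv k|=O(e^{-4t})$. Hence the energy and the angular momentum
$$E=\frac1{16\pi}\int_{\mathbb S^2}\tr_{g_0}h,\qquad J=\lim_{T\to\infty}\frac1{8\pi}\int_{\{t=T\}}k(\eta,\p_t)$$
are defined. We denote by $A=4\pi L>0$ the infimum of the areas of closed surfaces in $M$ which enclose $\Sigma$.

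The Kerr--anti-de Sitter black holes have parameters $m>0$ and $|a|<1$. Put $\Xi=1-a^2$, $\varrho^2=r^2+a^2\cos^2\vartheta$,
$$\Delta_r=(r^2+a^2)(1+r^2)-2mr,\qquad\Delta_\vartheta=1-a^2\cos^2\vartheta,$$
and let $r_+$ be the largest root of $\Delta_r$. The standard slice $\{r\ge r_+\}$ has metric
$$\varrho^2\Big(\frac{dr^2}{\Delta_r}+\frac{d\vartheta^2}{\Delta_\vartheta}\Big)+\frac{\Delta_\vartheta(r^2+a^2)^2-\Delta_ra^2\sin^2\vartheta}{\Xi^2\varrho^2}\,\sin^2\vartheta\,d\varphi^2.$$
If $r_+$ is a simple root, the slice is admissible after a change of coordinates, and (see \cite{CCK,CMT})
$$E=\frac m{\Xi^2},\qquad |J|=|a|E,\qquad L=\frac{r_+^2+a^2}{\Xi},\qquad E=\cM(A,J).$$
The black hole is called extreme if $r_+$ is a double root. In that case
\begin{equation}\label{ext}
r_+^2=\frac L{2+3L},\qquad \frac{a^2}{r_+^2}=\frac{1+3L}{1+L},
\end{equation}
and equality holds in \eqref{AJ}.

\begin{prop}\label{model}
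If $A$ and $J$ satisfy \eqref{AJ}, then
$$\cM^2-J^2\le L(1+L)^2,\qquad \cM-|J|\ge\tfrac12\sqrt{L(1+L)}\ge\tfrac12\sqrt{|J|}.$$
Along the extreme family, $(\cM-|J|)/\sqrt{|J|}\to(4/27)^{1/4}$ as $L\to\infty$.
\end{prop}

\begin{proof}
The first and last inequalities follow directly from \eqref{AJ}. The middle one follows from
$$\cM^2-\Big(|J|+\tfrac12\sqrt{L(1+L)}\Big)^2=\frac1L\Big(|J|-\tfrac12L\sqrt{1+L}\Big)^2.$$
For the extreme family, $|J|\sim\frac{\sqrt3}2L^2$ and $\cM^2-J^2\sim L^3$.
\end{proof}

Thus the exponents in \eqref{mainineq} and \eqref{gapineq} cannot be raised.

We turn to general horizons. Let $\Sigma'$ be an invariant stable minimal sphere in admissible data, with unit normal $\nu$ and Gauss curvature $K'$. Put $\kappa=k(\eta,\nu)/|\eta|$. Since $R+6\ge|k|^2\ge2\kappa^2$, the second variation formula and the Gauss equation give
\begin{equation}\label{stab}
\int_{\Sigma'}|\nabla\alpha|^2+(K'+3-\kappa^2)\alpha^2\ge0\qquad\text{for all invariant }\alpha.
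\end{equation}
The same inequality holds on stable axisymmetric marginally outer trapped spheres, see \cite[Section 5.1]{GRS}.

\begin{theo}\label{area}
Let $\Sigma'$ be a rotationally symmetric sphere of area $4\pi L$. Let $\kappa$ be a bounded invariant function satisfying \eqref{stab}, and put $J=\frac1{8\pi}\int_{\Sigma'}\kappa|\eta|$. Then \eqref{AJ} holds. In case of equality, $\Sigma'$ is isometric to the extreme Kerr--anti-de Sitter horizon of the same area.
\end{theo}

\begin{proof}
Write the metric as $F^{-1}dx^2+Fd\varphi^2$ with $x\in[-L,L]$ and $F=|\eta|^2$. Then
$$F(\pm L)=0,\quad F'(\pm L)=\mp2,\quad K'=-\tfrac12F'',\quad 4J=\int_{-L}^L\kappa\sqrt F\,dx.$$
After two integrations by parts, \eqref{stab} becomes
$$\int_{-L}^L(\kappa^2\alpha^2+F\alpha\alpha'')\,dx\le\alpha(L)^2+\alpha(-L)^2+3\int_{-L}^L\alpha^2dx.$$
Take $\alpha=\sqrt{1+bx^2}$ with $b>0$, so that $\alpha\alpha''=b\alpha^{-2}$. The integrand on the left is at least $2\sqrt{bF}\,|\kappa|$. Hence
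$$8\sqrt b\,|J|\le2(1+3L)+2bL^2(1+L).$$
The choice $b=(1+3L)/(L^2(1+L))$ gives \eqref{AJ}.

If equality holds, then $\kappa^2=bF\alpha^{-4}$ and $\alpha$ minimizes the form in \eqref{stab}. Its Euler--Lagrange equation reads $(\alpha^2F')'+4b\alpha^{-2}F=6\alpha^2$. The only solution with $F(-L)=0$ and $F'(-L)=2$ is
$$F=\frac{(L^2-x^2)(3+2/L-bx^2)}{1+bx^2}.$$
By \eqref{ext} this is the extreme horizon, with $x=L\cos\vartheta$.
\end{proof}

\begin{coro}\label{areacor}
Let $(M,g,k)$ be admissible. Suppose $\Sigma$ is a union of spheres and $(\dv k)(\eta)=0$. Then $A$ and $J$ satisfy \eqref{AJ}.
\end{coro}

\begin{proof}
Minimize perimeter among bounded sets containing $\mathcal O$, using $\Sigma$ and the large coordinate spheres as barriers. The largest minimizer $\mathcal O'$ is unique, and so it is invariant. Its boundary is a smooth stable minimal surface of area $A$. By minimality, the complement of $\mathcal O'$ is connected and every component of $\mathcal O'$ contains a component of $\mathcal O$. Hence every component of $\mathcal O'$ meets the axis. An invariant torus bounds a solid torus disjoint from the axis, so all components of $\p\mathcal O'$ are spheres. Their angular momenta add up to $J$ by the divergence theorem. Apply Theorem \ref{area} to each, and note that the right side of \eqref{AJ} is superadditive in $L$.
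\end{proof}

\section{Removing the angular momentum}

In this section and the next, $(M,g,k)$ is any admissible data set. The letters $C,c$ denote universal positive constants. Constants implied in $O(e^{-nt})$ may depend on the data.

Let $\gamma$ be the metric of the orbit space $M/\mathbb S^1$, let $K$ be its Gauss curvature, and put $f=|\eta|$. For large $t$ we have $\gamma=dt^2+\lambda^2d\theta^2$, where $\lambda/\sinh t$ and $f/(\sinh t\sin\theta)$ are $1+O(e^{-3t})$. From now on gradients, divergences of vector fields and unmarked integrals refer to $\gamma$. Define a vector field $j$ by $\la j,v\ra=2fk(\eta,v)$ for horizontal vectors $v$. Then
$$\dv j=2f^2\sigma,\quad\text{where }\sigma=\frac{(\dv k)(\eta)}f,\qquad 8J=\lim_{t\to\infty}\int_0^\pi\la j,\p_t\ra\lambda\,d\theta.$$
O'Neill's formula gives $R\le2K-2\Delta f/f$, and $|k|^2\ge|j|^2/(2f^4)$. So
\begin{equation}\label{red}
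K+3-\frac{\Delta f}f-\frac{|j|^2}{4f^4}\ge|\sigma|.
\end{equation}

Let $S=S_+\cup S_-$ be the double of the orbit space along $\Gamma=\Sigma/\mathbb S^1$, where $S_+$ is the original copy. Put $S^\circ=\{f>0\}$. Extend $\gamma$ and $f$ by reflection; they are locally Lipschitz in Fermi coordinates. On $S_-$ let $j$ be minus the reflected field. Its normal component is then continuous, so $\dv j$ has no singular part. The singular part of $K-\Delta f/f$ is $-2H$ times the length measure of $\Gamma$. Hence \eqref{red} holds on $S^\circ$ in the sense of measures.

\begin{lemm}\label{G}
There is a function $0<G\le1$ on $S$, locally Lipschitz up to the axis and in $W^{2,s}_{loc}(S^\circ)$ for all $s<\infty$, such that
\begin{equation}\label{Geq}
\dv(f^2\nabla G)-\la j,\nabla G\ra=2f^2\sigma^+G.
\end{equation}
For large $t$ we have $G+|\nabla G|=O(e^{-3t})$ on $S_-$, and
$$1-G=O(e^{-3t}),\qquad|\nabla G|\le C(1-G)+O(e^{-4t})\qquad\text{on }S_+.$$
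\end{lemm}

\begin{proof}
Consider the four manifold $N$ with metric $\gamma+f^2g_0$, obtained from $S\times\mathbb S^2$ by collapsing the spheres over the axis. Since $g$ is smooth at the axis, $N$ is the double of a smooth Riemannian manifold with boundary. Its metric is locally Lipschitz, and on unit balls in the two ends it tends in $C^1$ to the hyperbolic metric. Equation \eqref{Geq} reads $\mathcal LG=2\sigma^+G$, where $\mathcal L=\Delta_N-f^{-2}j$. The coefficients are bounded, with $f^{-2}|j|=O(e^{-3t})$ and $\sigma=O(e^{-4t})$.

Solve the equation on $\{t\le T\}$ with boundary values $1$ in $S_+$ and $0$ in $S_-$, see \cite[Chapter 9]{GT}. The solution is unique, hence a function on $S$, and it takes values in $[0,1]$. For $z=e^{-3t}-e^{-7t/2}$ we have
$$\mathcal Lz=-\tfrac74e^{-7t/2}+O(e^{-5t}).$$
So for large $t$ a multiple of $z$, independent of $T$, bounds $1-G$ on $S_+$ and $G$ on $S_-$. Let $T\to\infty$ along a subsequence. The limit is positive by the strong maximum principle. The gradient bounds follow from the Harnack inequality and interior estimates on unit balls of $N$.
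\end{proof}

Define
$$\psi=f\sqrt G,\qquad u=G^{-1}-1\ge0,\qquad j_0=Gj-f^2\nabla G,\qquad\beta=\psi^{-2}j_0.$$
Then
\begin{equation}\label{split}
f^2=(1+u)\psi^2,\qquad j=(1+u)j_0-\psi^2\nabla u.
\end{equation}
We regard $(\gamma,\psi,j_0)$ as new data. They have a conical singularity along the axis, about which we will need only that $\psi\le f$.

To avoid expanding $u$ at infinity we take averages. Fix a smooth nonincreasing function $\chi_1$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For large $T$ let $\chi_T=\chi_1(t/T)$ on both halves of $S$, and put
$$[v]_T=-\int v\,\p_t(\chi_T^2)\,dt.$$
If $v$ is bounded, then $[\p_tv]_T\to0$. Hence, uniformly in $\theta$,
\begin{equation}\label{avg}
[-\sinh^3t\;\p_tv]_T=[3v\sinh^3t]_T+o(1)\qquad\text{if }v=O(e^{-3t}).
\end{equation}
Fix a sequence $T\to\infty$ along which $[3u\sinh^3t]_T$, computed on $S_+$, converges weak-$*$ in $L^\infty(0,\pi)$ to a function $\rho\ge0$. All limits in $T$ are taken along this sequence. Put
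$$E_0=E-\frac18\int_0^\pi\rho\sin\theta\,d\theta.$$

\begin{theo}\label{super}
On $S^\circ$ we have
\begin{equation}\label{new}
K+3-\frac{\Delta\psi}\psi\ge\frac{|\beta|^2}4,\qquad\dv(\psi^2\nabla u)\le\psi^2\la\beta,\nabla u\ra.
\end{equation}
Moreover, for every $\Omega\in[0,1]$,
\begin{equation}\label{budget}
E_0+\frac18\int_0^\pi\rho\,(1-\Omega\sin\theta)\sin\theta\,d\theta\le E-\Omega J.
\end{equation}
\end{theo}

\begin{proof}
By \eqref{Geq}, $\dv j_0=-2\psi^2\sigma^-\le0$. The essential point is that the vector field
$$v=\nabla\log f+\frac j{2f^2}=\nabla\log\psi+\frac{j_0}{2\psi^2}$$
is the same for the old and the new data. Computing $\dv v+|v|^2$ from both expressions, we get
$$\frac{\Delta f}f+\frac{|j|^2}{4f^4}+\sigma=\frac{\Delta\psi}\psi+\frac{|\beta|^2}4-\sigma^-.$$
Together with \eqref{red} this proves the first part of \eqref{new}. Taking the divergence in \eqref{split} gives $\dv(\psi^2\nabla u)=\la j_0,\nabla u\ra-2f^2\sigma^+$, which proves the second.

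The field $j_0$ has no flux through the axis, so its outward fluxes through the two ends have a nonpositive sum. On $S_-$,
$$\la j_0,\p_t\ra\lambda=-\sinh^3t\,\sin^2\theta\;\p_tG+o(1).$$
By \eqref{avg} and $G>0$, the averaged flux there is at least $o(1)$. So the averaged flux of $j_0$ on $S_+$ is at most $o(1)$. The flux of $uj_0$ on $S_+$ tends to zero. Thus \eqref{split} and \eqref{avg} give
$$8J\le\int_0^\pi\rho\sin^2\theta\,d\theta,$$
and \eqref{budget} follows.
\end{proof}

\section{A Dirac equation on the orbit space}

We now show that $E_0$ controls the geometry of the new data. This is Witten's argument in the hyperbolic form of \cite{Wa,CH}, reduced by the symmetry. Because of the singularities we carry it out directly on $S$.

The surface $S^\circ$ is open and orientable. So it has a locally Lipschitz orthonormal frame $e_1,e_2$, which we take to be $\p_t,\lambda^{-1}\p_\theta$ for large $t$ on $S_+$. Identify the vector $v_1e_1+v_2e_2$ with $v_1+iv_2$. Put
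$$\p=e_1+ie_2,\qquad\sd=\dv e_1+i\dv e_2,\qquad\sh=\sd+\nabla\log\psi.$$
Then $\p$ is the gradient on real functions, and
\begin{equation}\label{div}
\dv v=\re\big((\p+\sd)\bar v\big),\qquad K=-\dv\sd.
\end{equation}
For each choice of sign, define real linear operators on complex functions by
\begin{align*}
\cA p&=\p\bar p-\tfrac12\sh\bar p,&\cB p&=p\,\nabla\log\psi-\Big(1\pm\frac i\psi\Big)\bar p,\\
\cC p&=\p p+\tfrac12\sh p-\Big(2\pm\frac i\psi\Big)\bar p,&\cD p&=\p p+\tfrac12\sd p-\Big(\frac32\pm\frac i{2\psi}\Big)\bar p.
\end{align*}
Note that $\cC=\cD+\frac12\cB$. Put $Y(p,p')=p\,\cA p'-\bar p\,\cC p'$.

\begin{lemm}\label{witten}
For $p,p'\in W^{1,s}_{loc}(S^\circ)$ with $s>2$, we have
\begin{gather}
Y(p,p')-Y(p',p)=2i\nabla\im(p\bar p'),\label{sym}\\
\dv Y(p,p)=|\cA p|^2+|\cB p|^2-|\cC p|^2+\Big(K+3-\frac{\Delta\psi}\psi\Big)|p|^2.\label{id}
\end{gather}
\end{lemm}

\begin{proof}
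The first formula is immediate. With $\mu=2\pm i/\psi$,
\begin{equation}\label{Y}
Y(p,p)=p\,\p\bar p-\bar p\,\p p-\sh|p|^2+\mu\bar p^2.
\end{equation}
Put $I_1=|\p\bar p|^2-|\p p|^2$, which is four times the Jacobian of $p$, and $I_2=\re(\bar\mu(\p+\sh)p^2)$. Expanding the squares and using \eqref{div}, we find
\begin{align*}
\dv(p\,\p\bar p-\bar p\,\p p)&=I_1,\\
|\cA p|^2-|\cC p|^2&=I_1+I_2-\la\sh,\nabla|p|^2\ra-|\mu|^2|p|^2,\\
\dv(\mu\bar p^2)&=I_2+|\cB p|^2-\big(|\nabla\log\psi|^2+|\mu|^2-3\big)|p|^2.
\end{align*}
Since $\dv\sh+|\nabla\log\psi|^2=\Delta\psi/\psi-K$, these give \eqref{id}.
\end{proof}

In hyperbolic space $\lambda=\sinh t$, $\psi=\sinh t\sin\theta$ and $\sd=\coth t$. Substitution shows that there
\begin{align*}
p_+^0&=\sqrt{\sinh t\sin\theta}\,\big(e^{t/2}\cos\tfrac\theta2+ie^{-t/2}\sin\tfrac\theta2\big),\\
p_-^0&=\sqrt{\sinh t\sin\theta}\,\big(e^{t/2}\sin\tfrac\theta2-ie^{-t/2}\cos\tfrac\theta2\big)
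\end{align*}
are annihilated by all four operators with the corresponding sign. Define $p^0_\pm$ by the same formulas for large $t$ on $S_+$, and extend them by zero using a cutoff in $t$. Put
$$\omega=1+\frac1\psi,\qquad W^0=2\cosh t\sinh t\sin\theta.$$
For large $t$ on $S_+$ we have $|p_+^0|^2+|p_-^0|^2=W^0$. By Definition \ref{data} and Lemma \ref{G},
\begin{equation}\label{err}
|\cA p^0_\pm|+|\cB p^0_\pm|+|\cD p^0_\pm|=O(e^{-3t})\,\omega\sqrt{W^0}\in L^2(\omega^{-1}).
\end{equation}

\begin{lemm}\label{solve}
For each sign there is a solution $p_\pm=p^0_\pm+\xi_\pm$ of $\cD p_\pm=0$, with $p_\pm\in W^{1,s}_{loc}(S^\circ)$ for all $s<\infty$ and $\int\omega|\xi_\pm|^2<\infty$. It satisfies
\begin{equation}\label{exact}
\dv(\bar p_\pm^2)=3|p_\pm|^2,\qquad\dv(\pm i\bar p_\pm^2)=|p_\pm|^2/\psi.
\end{equation}
Let $\zeta_\delta$ equal $0$ for $f\le\delta^2$, equal $1$ for $f\ge\delta$, and be affine in $\log f$ in between. Then for every compact $S'\subset S$,
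\begin{equation}\label{axis}
\lim_{\delta\to0}\int_{S'}|p_\pm|^2|\nabla\zeta_\delta|^2=0.
\end{equation}
\end{lemm}

\begin{proof}
Write $\p_0=\p+\sd/2$ and $\mu_0=\frac32\pm\frac i{2\psi}$, and let $\phi$ be Lipschitz with compact support in $S^\circ$. By \eqref{div}, we have $\int\phi\,\p_0\phi=0$ and
$$\re\int\phi\,\cD p=-\re\int p\,\cD'\phi,\qquad\text{where }\cD'\phi=\p_0\phi+\bar\mu_0\bar\phi.$$
Therefore
$$\re\int(1\pm i)\phi\,\cD'\phi=\frac12\int\Big(3+\frac1\psi\Big)|\phi|^2,$$
and so $\int\omega|\phi|^2\le8\int\omega^{-1}|\cD'\phi|^2$. By the Hahn--Banach theorem, every element of $L^2(\omega^{-1})$ is of the form $\cD\xi$ with $\xi\in L^2(\omega)$. By \eqref{err} this applies to $-\cD p^0_\pm$. Locally $\cD$ is a Cauchy--Riemann operator with bounded lower order terms, which gives the regularity. The identities \eqref{exact} follow from \eqref{div} and $\cD p_\pm=0$.

To prove \eqref{axis}, write $p=p_\pm$. Since $\psi\le f$, the function $|p|^2/f$ is integrable on compact subsets of $S$, and $\dv(\pm i\bar p^2)\ge|p|^2/f$. Let $\chi\ge0$ be Lipschitz with compact support in $S$ and equal to $1$ on $S'$. Let
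$$a(f)=f/\delta^2,\quad 1/\delta,\quad 2/f\qquad\text{for }f\le\delta,\quad\delta\le f\le2\delta,\quad f\ge2\delta$$
respectively. As $a(0)=0$, we may test with $\chi a(f)$ and obtain
$$\int\chi\frac af|p|^2\le\int\big(\chi|a'||\nabla f|+a|\nabla\chi|\big)|p|^2.$$
Here $|a'|=a/f$ outside $[\delta,2\delta]$, and $a\le2/f$. Smoothness of $g$ at the axis gives $|\nabla f|\le1+O(f)$ on the support of $\chi$. It follows that
$$\int_{S'\cap\{\delta<f<2\delta\}}|p|^2=O(\delta^2).$$
Summing over dyadic intervals, the integral in \eqref{axis} is $O(1/|\log\delta|)$.
\end{proof}

Define
$$W=|p_+|^2+|p_-|^2,\quad V=\frac W\psi,\quad P=\bar p_+^2+\bar p_-^2,\quad Q=i(\bar p_+^2-\bar p_-^2).$$
Define $\e\ge0$ by
$$W\e^2=W|\beta|^2+\sum_\pm\big(|\cA p_\pm|^2+|\cB p_\pm|^2\big)$$
where $W>0$, and by $\e=0$ elsewhere. In an error term containing $\e$, the implied constant is always universal.

\begin{prop}\label{fields}
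We have $\int W\e^2\le32E_0$, so in particular $E_0\ge0$. Moreover $|P|,|Q|\le W$, and
\begin{align}
\dv P&=3W,&\dv Q&=W/\psi,\label{f1}\\
\psi\nabla V&=P+O(W\e),&W\nabla\log\psi&=P+Q/\psi+O(W\e),\label{f2}\\
\la P,\nabla\log\psi\ra&=W+O(W\e),&\la Q,\nabla\log\psi\ra&=W/\psi+O(W\e).\label{f3}
\end{align}
\end{prop}

\begin{proof}
We drop the subscript $\pm$. Formula \eqref{f1} follows from \eqref{exact}. Since $\cC p=\frac12\cB p$, the definitions give
\begin{align*}
\nabla|p|^2&=(2\pm i/\psi)\bar p^2+p\,\cA p+\tfrac12\bar p\,\cB p,\\
|p|^2\nabla\log\psi&=(1\pm i/\psi)\bar p^2+\bar p\,\cB p,\\
p^2\nabla\log\psi&=(1\pm i/\psi)|p|^2+p\,\cB p.
\end{align*}
The first two imply \eqref{f2}. The real and imaginary parts of the third imply \eqref{f3}.

Put $n=|\cA p|^2+\frac34|\cB p|^2+\frac14|\beta|^2|p|^2$. By \eqref{id} and \eqref{new}, $\dv Y(p,p)\ge n$. Also $|Y(p',p)|\le C|p'|\sqrt n$ for every $p'$. Test with $\chi_T^2\zeta_\delta^2$ and use \eqref{axis}. The Cauchy--Schwarz inequality shows first that $\chi_T^2n$ is integrable, and then that
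\begin{equation}\label{test}
\int\chi_T^2n\le-\int\la\nabla\chi_T^2,Y(p,p)\ra.
\end{equation}
By \eqref{sym},
$$Y(p,p)=Y(p^0,p^0)+Y(\xi,p^0)+Y(\xi,p)+2i\nabla\im(p^0\bar\xi).$$
As $T\to\infty$, the second term contributes $o(1)$ to \eqref{test}, by \eqref{err} and $\xi\in L^2(\omega)$. The third contributes $o(1)(\int\chi_T^2n)^{1/2}$. The fourth is a rotated gradient and contributes nothing. Indeed, if we insert a linear cutoff at $f\sim\delta$ and integrate by parts, the error is bounded by a multiple of $\int_{\{f<2\delta,\,t\le2T\}}|p^0||\xi|/f$, which tends to zero with $\delta$.

For the first term use \eqref{Y}. The real parts of $p^0\p\bar p^0-\bar p^0\p p^0$ and of $\pm i(\bar p^0)^2/\psi$ are $\sinh t\sin\theta/\lambda$ and $\sinh t\sin^2\theta/\psi$. They differ from their hyperbolic values by $O(e^{-3t})$. Also
$$\re\sh=\p_t\log(\lambda\psi)=2\coth t-\frac{\tr_{g_0}h}{2\sinh^3t}-\frac12\p_tu+O(e^{-4t}).$$
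Since $Y(p^0,p^0)$ vanishes in hyperbolic space, we get
$$\sum_\pm\la Y(p^0,p^0),\p_t\ra\lambda=\big(\tr_{g_0}h+\sinh^3t\;\p_tu\big)\sin\theta+O(e^{-t}).$$
By \eqref{avg}, the contribution of this term tends to $8E_0$. Hence $\sum_\pm\int n\le8E_0$, and $W\e^2\le4\sum_\pm n$.
\end{proof}

\section{Energy of AH data with rotating horizons}

We can now state the main result.

\begin{theo}\label{main}
There is a universal constant $c>0$ such that all admissible data satisfy $E>|J|$ and
$$E^2\ge J^2+cA^3.$$
\end{theo}

\begin{proof}
Replacing $k$ by $-k$ if necessary, assume $J\ge0$. Fix $\tau>0$ and $\Omega\in[0,1)$. On $S^\circ$ define
$$q=\frac{\tau^3}{V^3},\qquad U=(u+q)^{3/5}q^{2/5},\qquad\Theta=1-(1-U)_+^3,\qquad w=\frac{\psi W}{\sqrt{1+\psi^2}}.$$
We set $\Theta=1$ at the zeros of $W$; it equals $1$ near them as well. Note that $W/\omega\le w\le W$. In Lemma \ref{capacity} below we prove
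\begin{equation}\label{cap}
I:=\int\big(w|\nabla\Theta|^2+\omega W\Theta^2\big)\le C\Big(E-\Omega J+\frac{\tau^3}{1-\Omega}\Big).
\end{equation}

Where $\Theta<1$ we have $q<1$ and $u<q^{-2/3}$. Thus $1+u\le2V^2/\tau^2$ there, and by \eqref{split},
\begin{equation}\label{fW}
f\le\sqrt2\,W/\tau\qquad\text{on }\{\Theta<1\}.
\end{equation}
Let $\Theta_\pm$ be the restrictions of $\Theta$ to $S_\pm$, regarded as invariant functions on $M$. Put
$$\Phi=\chi_T\,(1+\Theta_+^2-\Theta_-^2).$$
This function is bounded, has compact support, and equals $1$ on $\Sigma$. We have
$$\frac1{2\pi}\int_M|\nabla\Phi|\,dV_g\le2\int_Sf\Theta|\nabla\Theta|+\int_{S_+}f\Theta^2|\nabla\chi_T|+\int_{S_-}f(1-\Theta^2)|\nabla\chi_T|.$$
The first term is at most $CI/\tau$, by \eqref{fW} and $W^2\le w\cdot\omega W$. Write $|\xi|^2=|\xi_+|^2+|\xi_-|^2$. Far out on $S_+$ we have $f\le W^0\le2W+2|\xi|^2$, so $f\Theta^2$ is integrable there. On $S_-$ we have $f(1-\Theta^2)\le\sqrt2|\xi|^2/\tau$ by \eqref{fW}. So the last two terms tend to zero as $T\to\infty$.

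The axis has codimension two, so $\Phi\in W^{1,1}(M)$. The coarea formula gives $A\le\int_M|\nabla\Phi|\,dV_g$. Hence there is a universal $C_1$ with
$$A\le C_1\Big(\frac{E-\Omega J}\tau+\frac{\tau^2}{1-\Omega}\Big).$$
Choosing $\tau^2=(1-\Omega)A/(2C_1)$, we obtain
$$E-\Omega J\ge c\sqrt{1-\Omega}\,A^{3/2}\qquad\text{for all }\Omega\in[0,1).$$
Taking $\Omega$ close to $1$ shows that $E>J$. Then $\Omega=J/E$ gives
$$(E^2-J^2)^2\ge c^2E(E-J)A^3\ge\tfrac12c^2(E^2-J^2)A^3,$$
which proves the theorem.
\end{proof}

It remains to prove \eqref{cap}. The reason behind it is that $u$ and $q$ are almost superharmonic for the weight $\psi^2$, while $\Theta$ is a concave increasing function of $(u,q)$. The errors in Proposition \ref{fields} cannot be differentiated, so we work with vector fields which approximate the gradients.

\begin{lemm}\label{local}
Let $Z=V/\sqrt{1+\psi^2}$, so that $w=\psi^2Z$. There are vector fields $F,X\in W^{1,2}_{loc}(S^\circ)$ such that:
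\begin{enumerate}
\item[(i)] $F=\nabla\Theta+O(\Theta\e)$ and $\dv(\psi^2F)\le\psi^2\big(-\frac13|\nabla\Theta|^2+C\e^2+C\Theta\e\big)$.
\item[(ii)] $|F|\le C\Theta+O(e^{-4t})$ for large $t$ on $S_+$.
\item[(iii)] $\psi^2\nabla Z=X+O(w\e)$, $|X|\le Cw$ and $\dv X\ge-Cw\e$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) On $\{W>0\}$ put $s=-3qP/W$. Then $|s|\le3q$, and $\nabla q=s+O(q\e)$ by \eqref{f2}. Since $\psi^2s=-3\tau^3\psi V^{-4}P$, Proposition \ref{fields} gives
\begin{equation}\label{q}
\dv(\psi^2s)=-3\psi^2q\Big(4-\frac{4|P|^2}{W^2}+O(\e)\Big)\le C\psi^2q\e.
\end{equation}
Regard $U$ as a function of $(u,q)$, and $\Theta$ as a function of $U$. Define
$$F=\Theta'\,(U_u\nabla u+U_qs).$$
This vanishes where $U\ge1$, so we may work where $U<1$. We have
$$0\le U_u\le1,\qquad0\le qU_q\le U,\qquad U\Theta'\le\Theta\le1,\qquad\Theta''\le-\tfrac23\Theta'^2.$$
In particular $U_u\nabla u+U_qs=\nabla U+O(U\e)$, and $F=\nabla\Theta+O(\Theta\e)$.

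Put $y=u+q$ and $b=(\nabla u+s)/y-s/q$. The Hessian of $U$ is $-\frac6{25}U(dy/y-dq/q)^2$, and $\nabla y/y-\nabla q/q=b+O(\e)$. Therefore
$$\la\nabla U_u,\nabla u\ra+\la\nabla U_q,s\ra\le-\tfrac6{25}U|b|^2+CU|b|\e.$$
Also $U_u|\nabla u|\le U|\nabla u|/y\le U(|b|+3)$ and $|\beta|\le\e$. So \eqref{new} and \eqref{q} give
$$U_u\dv(\psi^2\nabla u)+U_q\dv(\psi^2s)\le C\psi^2U(|b|+1)\e.$$
Combining these,
\begin{align*}
\psi^{-2}\dv(\psi^2F)&\le\Theta''|\nabla U|^2+C|\Theta''||\nabla U|\e+U\Theta'\big(-\tfrac6{25}|b|^2+C|b|\e+C\e\big)\\
&\le\tfrac12\Theta''|\nabla U|^2+C\e^2+C\Theta\e.
\end{align*}
This proves (i).

(ii) By Lemma \ref{G}, $|\nabla u|\le Cu+O(e^{-4t})$ in this region. Now use $uU_u+qU_q=U$ and $U_u\le1$.

(iii) Put $a=\psi(1+\psi^2)^{-3/2}$ and $X=a(P-\psi Q)$. The formula for $\psi^2\nabla Z$ follows from \eqref{f2}. By \eqref{f1} and \eqref{f3},
$$\dv(P-\psi Q)=W+O(\psi W\e),\qquad\la P-\psi Q,\nabla\log\psi\ra=O\big((1+\psi)W\e\big).$$
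We have $|\psi\,da/d\psi|\le2a$ and $a(1+\psi)W\le2w$. Hence $|X|\le2w$ and $\dv X=aW+O(w\e)$.
\end{proof}

\begin{lemm}\label{capacity}
The estimate \eqref{cap} holds.
\end{lemm}

\begin{proof}
Let $0\le\chi\le1$ be Lipschitz with compact support in $S^\circ$. Multiply the inequality in Lemma \ref{local}(i) by $\chi^2Z$ and integrate:
$$\frac13\int\chi^2w|\nabla\Theta|^2\le C\int\chi^2w(\e^2+\Theta\e)+\int\chi^2\la F,\psi^2\nabla Z\ra+\int w|F||\nabla\chi^2|.$$
By parts (i) and (iii) of that lemma,
\begin{gather*}
\la F,\psi^2\nabla Z\ra\le\la\nabla\Theta,X\ra+Cw\e\,(|\nabla\Theta|+\Theta+\e),\\
\int\chi^2\la\nabla\Theta,X\ra\le C\int\chi^2w\Theta\e+C\int w\Theta|\nabla\chi^2|.
\end{gather*}
Next, $\dv(P+Q)\ge\omega W$ and $|P+Q|\le2W$. Testing with $\phi^2$ and using $W/\omega\le w$, we get the Hardy inequality
$$\int\omega W\phi^2\le16\int w|\nabla\phi|^2$$
for $\phi$ with compact support in $S^\circ$. We apply it to $\phi=\chi\Theta$. Let $I(\chi)$ be the integral $I$ with a factor $\chi^2$ inserted. Absorbing the terms linear in $\e$, and using $\int W\e^2\le32E_0$, we arrive at
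\begin{equation}\label{cut}
I(\chi)\le CE_0+C\int w\Big(\Theta^2|\nabla\chi|^2+\chi|\nabla\chi|\big(\Theta+|F|\big)\Big).
\end{equation}

Take $\chi=\chi_T\zeta_\delta$. Then $\nabla\chi$ has three parts: one from $\zeta_\delta$, one from the end of $S_-$, and one from the end of $S_+$. Let $v$ be the sum of the first two. Since $|F|\le|\nabla\Theta|+C\e$, its contribution to \eqref{cut} is at most
$$\tfrac12I(\chi)+CE_0+C\int W|v|^2.$$
The last integral tends to zero if we let first $\delta\to0$ and then $T\to\infty$. This follows from \eqref{axis} and the integrability of $W$ on $S_-$. For the third part we use Lemma \ref{local}(ii) and the integrability of $e^{-4t}W$. The result is
\begin{equation}\label{last}
I\le CE_0+C\limsup_{T\to\infty}\int_{S_+}W\Theta\big(|\nabla\chi_T|^2+|\nabla\chi_T^2|\big).
\end{equation}

Consider large $t$ on $S_+$. Where $|\xi|^2\ge W^0/4$ we have $W\le9|\xi|^2$, so this set does not contribute to the limit. Elsewhere $W^0/4\le W\le9W^0/4$, and so
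$$W\lambda\le C\sinh^3t\,\sin\theta,\qquad q\le C\tau^3\sinh^{-3}t.$$
Put $\alpha=1-\Omega\sin\theta\in(0,1]$. Then
$$\tfrac13\Theta\le U=\big(\alpha(u+q)\big)^{3/5}\big(\alpha^{-3/2}q\big)^{2/5}\le\alpha u+2\alpha^{-3/2}q.$$
In particular $W\Theta\lambda$ is bounded on this set, so the term with $|\nabla\chi_T|^2$ tends to zero. By the definition of $\rho$, the inequality \eqref{last} becomes
$$I\le CE_0+C\int_0^\pi\rho\,\alpha\sin\theta\,d\theta+C\tau^3\int_0^\pi\alpha^{-3/2}d\theta.$$
The first two terms are at most $C(E-\Omega J)$ by \eqref{budget}. Since $\alpha\ge c\,(1-\Omega+(\theta-\pi/2)^2)$, the last integral is at most $C/(1-\Omega)$.
\end{proof}

This completes the proof of Theorem \ref{main}. Finally we compare with the Kerr--anti-de Sitter family. For small horizons we quote the time symmetric case of \cite{O1}: if $(M,g)$ is AH with $R\ge-6$, compact boundary with $H\le0$, and future timelike mass vector, then the Lorentz norm of that vector is at least $\frac12\sqrt L(1+L)$. For admissible data the mass vector is future timelike by \cite{CH}, and its norm is at most $E$. So \eqref{penrose} holds. We use this only when $A<\pi$.

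\begin{theo}\label{gap}
There is a universal constant $c>0$ with the following property. Let $(M,g,k)$ be admissible, let $\Sigma$ be a union of spheres, and suppose $(\dv k)(\eta)=0$. Then
$$E-|J|\ge c\,\big(\cM(A,J)-|J|\big)\ge\frac c2\sqrt{L(1+L)}\ge\frac c2\sqrt{|J|}.$$
\end{theo}

\begin{proof}
By Corollary \ref{areacor}, $A$ and $J$ satisfy \eqref{AJ}, so Proposition \ref{model} applies. If $L\ge\frac14$, then $\cM^2-J^2\le25L^3$, and we use Theorem \ref{main}. If $L<\frac14$, then $\cM^2-J^2\le2L$, while \eqref{penrose} and \eqref{AJ} give $E^2-J^2\ge L/10$. In both cases $E^2\ge(1-c)J^2+c\cM^2$ for a universal $c\in(0,1)$. By concavity of the square root, $E\ge(1-c)|J|+c\cM$. The remaining inequalities are in Proposition \ref{model}.
\end{proof}

\end{document}
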